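\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand\RR{\mathbb{R}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\one{\mathbf{1}}
\newcommand\eps{\varepsilon}
\newcommand\cH{\mathcal{H}}
\newcommand\cD{\mathcal{D}}
\newcommand\cR{\mathcal{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\swapnumbers
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Pro}[Def]{Proposition}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{The}[Def]{Theorem}
\theoremstyle{remark}
\newtheorem{Rem}[Def]{Remark}

\title{On the large deviations of traces of random matrices:\\ short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
We give short proofs of Augeri's three large deviations principles for the moments of the empirical measure: for $\beta$-ensembles, for Gaussian Wigner matrices, and for Wigner matrices whose entries have tails of order $e^{-ct^\alpha}$ with $\alpha\in(0,2)$. In the last and hardest case we cut the entries at a single level, then apply Talagrand's convex distance inequality once and Chernoff's inequality once. For $\beta$-ensembles the proof rests on one exponential moment, and the potential need not be convex.

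\section{Introduction and main results}

The normalized trace of a fixed power of a Wigner matrix converges to the corresponding moment of the semicircular law. The large deviations of the empirical spectral measure are known for $\beta$-ensembles, by Ben Arous and Guionnet \cite{BG}, and for Wigner matrices with stretched exponential tails, by Bordenave and Caputo \cite{BC}. These results do not determine the large deviations of a high moment, since a few very large eigenvalues can change the moment while leaving the weak limit unchanged.

Augeri \cite{Aug} solved the problem for three models. Her Gaussian proof adapts the argument of Borell and Ledoux for Wiener chaoses \cite[Section 5]{Led}, and the other two proofs are much longer. For $\beta$-ensembles she isolates the $\log N$ largest particles, and controls the others through concentration for uniformly convex potentials and a decomposition into $\log\log N$ scales. For matrices without Gaussian tails she cuts the entries into four ranges, in the spirit of \cite{BC,AugEig}, and extends a concentration inequality of Meckes and Szarek \cite{MS}. She then decouples the small entries from the large ones, and reduces by successive exponential approximations to a large deviations principle on a quotient space of sparse matrices.

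In \cite{AugHeavy}, Augeri gave a second proof for Wigner matrices, based on sharp inf-convolution inequalities. It covers polynomials in several matrices, but requires entries with densities exactly proportional to $e^{-c|x|^\alpha}$. Sub-Gaussian entries are treated in \cite{AugNL} by nonlinear large deviations. Under the general assumptions of \cite{Aug}, we know of no other proof for $\beta$-ensembles or for matrices without Gaussian tails.

Here we reprove the three theorems, using no result from \cite{Aug} or from these sequels. We rely on five classical facts, each stated where it is needed: Wigner's theorem, H\"older's inequality for Schatten norms, the Gaussian isoperimetric inequality, Talagrand's convex distance inequality, and, for $\beta$-ensembles, the theorem of \cite{BG} applied to a bounded test function.

\subsection{Main results}

Real random variables $T_N$ satisfy a large deviations principle (LDP) with speed $v_N\to\infty$ and good rate function $J$ when the level sets of $J$ are compact and
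\[
\limsup_{N\to\infty}\frac{\log\PP(T_N\in F)}{v_N}\le-\inf_FJ,\qquad
\liminf_{N\to\infty}\frac{\log\PP(T_N\in O)}{v_N}\ge-\inf_OJ
\]
for all closed $F$ and open $O$. All our rate functions have the form
\begin{equation}\label{rate}
J(x)=\begin{cases}
c_+(x-m)^{\alpha/p}&\text{if }x>m,\\
0&\text{if }x=m,\\
c_-(m-x)^{\alpha/p}&\text{if }x<m,
\end{cases}
\qquad c_+,c_-\in(0,+\infty].
\end{equation}
For such a function it suffices to check that
\begin{align}
\limsup_{N\to\infty}v_N^{-1}\log\PP\big(\pm(T_N-m)\ge x\big)&\le-c_\pm x^{\alpha/p}&&(x>0),\label{up}\\
\liminf_{N\to\infty}v_N^{-1}\log\PP\big(|T_N-x|<\delta\big)&\ge-J(x)&&(x\ne m,\ \delta>0).\label{low}
\end{align}
Indeed, a closed set avoiding $m$ is covered by at most two half-lines which avoid $m$ and have their endpoints in the set. Moreover \eqref{up} implies that $T_N\to m$ in probability, which gives \eqref{low} at $x=m$.

We begin with $\beta$-ensembles. Given $\beta>0$ and a potential $V$, let $\PP^N_{V,\beta}$ be the probability measure on $\RR^N$ with density proportional to
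\[
\prod_{i<j}|\lambda_i-\lambda_j|^\beta\, e^{-N\sum_iV(\lambda_i)}.
\]
Suppose that $V$ is continuous and that $V(x)/\log|x|\to+\infty$ as $|x|\to\infty$. Then $L_N=\frac1N\sum_i\delta_{\lambda_i}$ satisfies an LDP for the weak topology with speed $N^2$. Its good rate function vanishes at a single measure $\sigma^V_\beta$, which has compact support (see \cite{BG} and \cite[Theorem 2.6.1, Lemma 2.6.2]{AGZ}).

\begin{The}\label{thbeta}
Let $\alpha,\beta,b>0$, let $V$ be continuous with $V(x)/|x|^\alpha\to b$ as $|x|\to\infty$, and let $p>\alpha$ be an integer. Under $\PP^N_{V,\beta}$, the moment $m_{p,N}=\frac1N\sum_i\lambda_i^p$ satisfies an LDP with speed $N^{1+\alpha/p}$ and good rate function \eqref{rate}, where $m=\langle\sigma^V_\beta,x^p\rangle$ and $c_+=b$. The constant $c_-$ equals $b$ for odd $p$ and $+\infty$ for even $p$.
\end{The}

\begin{Rem}
This contains \cite[Theorem 1.1]{Aug}, which also assumes that $\alpha\ge2$ and that $V(x)-b|x|^\alpha$ is convex.
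\end{Rem}

By a Wigner matrix we mean an $N\times N$ Hermitian matrix $X$ whose entries $(X_{i,j})_{i\le j}$ are independent, centered, and have all their moments finite. The diagonal entries share one law, and the entries above the diagonal share another, with $\EE|X_{1,2}|^2=1$. Neither law depends on $N$. Put $X_N=X/\sqrt N$ and $\tr_N=\frac1N\tr$. Wigner's theorem (see \cite[Sections 2.1, 2.2]{AGZ}, \cite[Section 2.1]{BS}) states that for each $k$,
\begin{equation}\label{wigner}
\tr_NX_N^k\longrightarrow\mu_k\quad\text{in probability},
\end{equation}
where $\mu_k=0$ for odd $k$, and $\mu_k$ is the Catalan number $C_{k/2}<2^k$ for even $k\ge2$.

\begin{The}\label{thgauss}
Let $p\ge3$ be an integer and let $X$ be a Wigner matrix. Assume that $X_{1,1}$ is Gaussian with variance $\sigma^2>0$, and that $X_{1,2}$ is a standard real ($\beta=1$) or standard complex ($\beta=2$) Gaussian variable. Then $\tr_NX_N^p$ satisfies an LDP with speed $N^{1+2/p}$ and good rate function \eqref{rate}, where $\alpha=2$, $m=\mu_p$ and
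\[
c_+=\frac12\min\Big(\frac1{\sigma^2},\frac\beta2\Big).
\]
The constant $c_-$ equals $c_+$ for odd $p$ and $+\infty$ for even $p$.
\end{The}

The third model was introduced in \cite{BC}.

\begin{Def}\label{defWG}
A Wigner matrix $X$ is \emph{without Gaussian tails} if the following holds for some $\alpha\in(0,2)$, some $a,b,t_0>0$, and some probability measures $\nu_1,\nu_2$ on the unit circle. For $e=(i,j)$ with $i\le j$, set $(w_e,\nu_e)=(b,\nu_1)$ if $i=j$, and $(w_e,\nu_e)=(a,\nu_2)$ if $i<j$. Then
\[
\lim_{t\to\infty}t^{-\alpha}\log\PP(|X_e|>t)=-w_e,
\]
and, for all $t\ge t_0$ and all Borel sets $U$,
\[
\PP\big(X_e/|X_e|\in U,\ |X_e|\ge t\big)=\nu_e(U)\,\PP(|X_e|\ge t).
\]
\end{Def}

Let $\cH_n$ be the space of $n\times n$ Hermitian matrices. For $H\in\cH_n$, define
\begin{equation}\label{cost}
W(H)=b\sum_i|H_{i,i}|^\alpha+a\sum_{i<j}|H_{i,j}|^\alpha.
\end{equation}
Let $\cD_n$ be the set of $H\in\cH_n$ such that, for each $e=(i,j)$ with $i\le j$, either $H_e=0$ or $H_e/|H_e|\in\supp\nu_e$. With the convention $\inf\emptyset=+\infty$, put
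\begin{equation}\label{const}
c_\pm=\inf\Big\{W(H):\ H\in\bigcup_{n\ge1}\cD_n,\ \tr H^p=\pm1\Big\}.
\end{equation}

\begin{The}\label{thWG}
Let $p\ge3$ be an integer and let $X$ be a Wigner matrix without Gaussian tails. Then $\tr_NX_N^p$ satisfies an LDP with speed $N^{\alpha(\frac12+\frac1p)}$ and good rate function \eqref{rate}, where $m=\mu_p$ and $c_\pm$ are given by \eqref{const}.

If $p$ is even, then $c_-=+\infty$ and $\min(b,a/2)\le c_+\le\min(b,2^{-\alpha/p}a)$. If in addition $\alpha\le1$, then $c_+=\min(b,2^{-\alpha/p}a)$.
\end{The}

\begin{Rem}
This is \cite[Theorem 1.6]{Aug}. The constant $c_p$ of that theorem is defined there by the variational formula \eqref{const} for $c_+$, so it involves the supports of $\nu_1$ and $\nu_2$. The statement in the May 2016 version needs two corrections.

First, its exponent $2/p$ should read $\alpha/p$, as it does in the proof given there. Second, it uses one constant on both sides of $0$ when $p$ is odd. This is right if the two supports are symmetric, as one sees by changing $H$ into $-H$, but it fails in general. For instance, if each entry is a standard exponential variable minus $1$, then the matrices of $\cD_n$ have nonnegative entries, so $c_-=+\infty$ while $c_+\le1$. The form \eqref{rate}, with two constants, already appears in \cite{AugHeavy}.
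\end{Rem}

Section \ref{secgauss} contains a criterion common to both Wigner models, and the proof of Theorem \ref{thgauss}. Theorem \ref{thbeta} is proved in Section \ref{secbeta}, independently of the other sections, and Theorem \ref{thWG} in Section \ref{secWG}.

\section{A criterion for Wigner matrices, and the Gaussian case}\label{secgauss}

Fix $p\ge3$ and a Wigner matrix $X$, and put
\[
s=N^{\frac12+\frac1p},\qquad Z=X/s,\qquad q=2p-2.
\]
Then $\tr_NX_N^p=\tr Z^p$, and the speed in Theorems \ref{thgauss} and \ref{thWG} is $s^\alpha$. We write $\|M\|_r=(\tr|M|^r)^{1/r}$ for the Schatten norms, which do not increase with $r$.

The exponent $q$ comes from \cite{MS}. Inequality \eqref{add} below is a variant of the estimate behind \cite[Lemma 2.1]{Aug}.

\begin{Lem}
For all $Y,Y',H\in\cH_N$,
\begin{align}
|\tr Y^p-\tr Y'^p|&\le p\max(\|Y\|_q,\|Y'\|_q)^{p-1}\,\|Y-Y'\|_2,\label{lip}\\
|\tr(Y+H)^p-\tr Y^p-\tr H^p|&\le2^p\,\|Y\|_q\max(\|Y\|_q,\|H\|_2)^{p-1}.\label{add}
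\end{align}
\end{Lem}

\begin{proof}
Since $\frac12+\frac{p-1}q=1$, H\"older's inequality \cite[Section IV.2]{Bha} gives
\[
|\tr(M_1\cdots M_p)|\le\|M_1\|_2\|M_2\|_q\cdots\|M_p\|_q.
\]
For \eqref{lip}, write $Y^p-Y'^p=\sum_{k=0}^{p-1}Y^k(Y-Y')Y'^{\,p-1-k}$ and rotate each product so that $Y-Y'$ comes first. For \eqref{add}, expand $(Y+H)^p$, rotate each mixed word so that an $H$ comes first, and use $\|H\|_q\le\|H\|_2$.
\end{proof}

For $\eps\in(0,1)$, define the set of \emph{regular} matrices
\[
\cR_\eps=\big\{Y\in\cH_N:\ \|Y\|_q\le\eps,\ |\tr Y^p-\mu_p|\le\eps\big\}.
\]
We have $\|Z\|_q^q=N^{1-q/p}\tr_NX_N^q$. Hence \eqref{wigner} shows that, with probability tending to $1$,
\begin{equation}\label{typ}
\|Z\|_q\le\rho:=2N^{\frac1q-\frac1p}\qquad\text{and}\qquad|\tr Z^p-\mu_p|\le\eps/2.
\end{equation}
As $q>p$, we have $\rho\to0$, so $\PP(Z\in\cR_\eps)\to1$. By \eqref{add}, for any $L\ge1$,
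\begin{equation}\label{key}
Y\in\cR_\eps,\ \|H\|_2\le L\quad\Longrightarrow\quad|\tr(Y+H)^p-\mu_p-\tr H^p|\le(1+2^pL^{p-1})\,\eps.
\end{equation}

In the next statement, $W$ is given by \eqref{cost} for some $\alpha\in(0,2]$ and $a,b>0$. The sets $\cD_n\subset\cH_n$ are arbitrary closed cones, and $c_\pm$ are given by \eqref{const}. We write $Z^{(n)}$ for the upper left $n\times n$ corner of $Z$, padded with zeros when needed. The idea that deviations come from translating a typical point is the one of \cite{Led,Aug,AugHeavy}. The lower bound plants a finite block, as in the heuristics of \cite[Section 4.1]{Aug}.

\begin{Pro}\label{crit}
Assume the following two conditions.
\begin{itemize}
\item[\textup{(U)}] For all $r>0$ and $\eps\in(0,1)$,
\[
\limsup_{N\to\infty}s^{-\alpha}\log\PP\big(Z\notin\cR_\eps+\{H\in\cD_N:W(H)\le r\}\big)\le-r.
\]
\item[\textup{(L)}] For all $n\ge1$, $H\in\cD_n$ and $\eta>0$,
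\[
\liminf_{N\to\infty}s^{-\alpha}\log\PP\big(\|Z^{(n)}-H\|_2<\eta\big)\ge-W(H).
\]
\end{itemize}
Then $c_\pm\ge\min(b,a/2)$, and $\tr Z^p$ satisfies an LDP with speed $s^\alpha$ and good rate function \eqref{rate}, where $m=\mu_p$.
\end{Pro}

\begin{proof}
Since $\alpha\le2\le p$,
\begin{equation}\label{coerc}
|\tr H^p|^{\alpha/p}\le\|H\|_2^\alpha\le\sum_{i,j}|H_{i,j}|^\alpha\le\frac{W(H)}{\min(b,a/2)},
\end{equation}
which gives the bound on $c_\pm$. By homogeneity, for $x\ne\mu_p$,
\begin{equation}\label{var}
J(x)=\inf\Big\{W(H):\ H\in\bigcup_n\cD_n,\ \mu_p+\tr H^p=x\Big\}.
\end{equation}

\textbf{Upper bound.} Fix a sign, $x>0$, and $0<r<c_\pm x^{\alpha/p}$. Let $H\in\cD_N$ satisfy $W(H)\le r$. By \eqref{var}, we have $\pm\tr H^p\le(r/c_\pm)^{p/\alpha}<x$. By \eqref{coerc}, $\|H\|_2$ is bounded independently of $N$. So by \eqref{key} there is an $\eps$, independent of $N$ and $H$, such that $\pm(\tr(Y+H)^p-\mu_p)<x$ for all $Y\in\cR_\eps$. Applying (U) and letting $r$ increase to $c_\pm x^{\alpha/p}$ gives \eqref{up}.

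\textbf{Lower bound.} Let $\delta>0$, and let $H\in\cD_n$ satisfy $\mu_p+\tr H^p=x$. The matrix $Y=Z-Z^{(n)}$ is independent of $Z^{(n)}$. Since $\|Z^{(n)}\|_2\to0$ in probability, \eqref{lip} and \eqref{typ} show that $\PP(Y\in\cR_\eps)\to1$ for every $\eps$. By \eqref{key} and the continuity of $K\mapsto\tr K^p$ on $\cH_n$, we can fix $\eps$ and $\eta$ so small that
\[
\PP\big(|\tr Z^p-x|<\delta\big)\ge\PP(Y\in\cR_\eps)\,\PP\big(\|Z^{(n)}-H\|_2<\eta\big).
\]
Now (L) and \eqref{var} give \eqref{low}.
\end{proof}

The verification of (U) and the test matrices in the following proof are those of \cite[Section 2]{Aug}.

\begin{proof}[Proof of Theorem \ref{thgauss}]
Take $\alpha=2$, $b=1/(2\sigma^2)$ and $a=\beta/2$. Let $\cD_n$ be the space of real symmetric matrices if $\beta=1$, and $\cH_n$ if $\beta=2$. Then $X$ is a standard Gaussian vector in $\cD_N$ for the Euclidean norm $\sqrt{2W}$.

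The Gaussian isoperimetric inequality \cite{Bor} implies that, for any closed set $G\subset\cD_N$ with $\PP(X\in G)\ge\frac12$ and any $u>0$,
\[
\PP\big(X\notin G+\{H\in\cD_N:W(H)\le u\}\big)\le e^{-u}.
\]
The choice $G=s(\cR_\eps\cap\cD_N)$, $u=rs^2$ gives (U). The corner $Z^{(n)}$ has a density on $\cD_n$ equal to a constant times $s^{\dim\cD_n}e^{-s^2W}$. Since $W$ is continuous, (L) holds.

It remains to compute $c_\pm$. We know that $c_+\ge\min(b,a/2)$, and the $1\times1$ matrix $(1)$ gives $c_+\le b$. Let $K_n\in\cD_n$ have zero diagonal and all other entries equal to $1/(n-1)$. Its eigenvalues are $1$ and, with multiplicity $n-1$, $-1/(n-1)$. Thus $\tr K_n^p\to1$ and $W(K_n)\to a/2$, whence $c_+\le a/2$. Finally, $c_-=c_+$ for odd $p$ by symmetry, and $c_-=+\infty$ for even $p$ because $\tr H^p\ge0$.
\end{proof}

\section{The case of $\beta$-ensembles}\label{secbeta}

In this section $\PP$ stands for $\PP^N_{V,\beta}$, with $V$ as in Theorem \ref{thbeta}.

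\subsection{An exponential moment for the outlying particles}

For $M\ge1$, let
\[
S_M=\sum_{i=1}^N|\lambda_i|^\alpha\one_{|\lambda_i|>M}.
\]
We estimate all the outlying particles at once, however many there are. Comparing partition functions after removing particles is a standard device, see \cite[Section 2.6.2]{AGZ} and \cite[Lemma 3.2]{Aug}.

\begin{Pro}\label{expmom}
Let $0<\theta<b$. If $M$ is large enough, then $\EE e^{\theta NS_M}\le e$ for all $N$.
\end{Pro}

\begin{proof}
Fix $N$. For $0\le k\le N$, let $Q_k$ be the integral over $\RR^k$ of
\[
\Delta_k(\lambda)=\prod_{1\le i<j\le k}|\lambda_i-\lambda_j|^\beta\,e^{-N\sum_{i\le k}V(\lambda_i)},
\]
with $Q_0=1$. For every real $y$ we have $\frac12\int_{-1}^1\log|x-y|\,dx\ge-1$. Restricting the last variable to $[-1,1]$ and using Jensen's inequality, we get
\[
Q_{k+1}\ge e^{-CN}Q_k\quad(0\le k<N),\qquad C=\beta+\max_{[-1,1]}|V|.
\]

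Consider the configurations for which $\{i:|\lambda_i|>M\}$ is a given set $I$, of cardinality $k$. If a pair $\{i,j\}$ meets $I$, its member of larger modulus, say $i$, lies in $I$, and $|\lambda_i-\lambda_j|\le2|\lambda_i|$. Each index belongs to fewer than $N$ pairs, so
\[
\Delta_N(\lambda)\le\Delta_{N-k}\big((\lambda_j)_{j\notin I}\big)\prod_{i\in I}(2|\lambda_i|)^{\beta N}e^{-NV(\lambda_i)}.
\]
Multiply by $e^{\theta NS_M}/Q_N$, integrate, and sum over $I$. As $Q_{N-k}/Q_N\le e^{CNk}$, this yields
\[
\EE e^{\theta NS_M}\le\Big(1+\int_{|x|>M}e^{-Ng(x)}dx\Big)^N,\qquad g(x)=V(x)-\theta|x|^\alpha-\beta\log(2|x|)-C.
\]
Since $g(x)\sim(b-\theta)|x|^\alpha$, for large $M$ we have $g\ge1$ on $\{|x|>M\}$ and $\int_{|x|>M}e^{-g}\le1$. The integral in the last display is then at most $e^{1-N}\le1/N$.
\end{proof}

\subsection{A large deviations principle for the moments}

\begin{proof}[Proof of Theorem \ref{thbeta}]
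Fix $0<\theta<b$. Take $M$ as in Proposition \ref{expmom}, and so large that $[-M,M]$ contains the support of $\sigma^V_\beta$. Let $f$ be the continuous function equal to $x^p$ on $[-M,M]$ and constant on each side of this interval. By the LDP for $L_N$, for each $\delta>0$ there is a $c>0$ such that, for large $N$,
\begin{equation}\label{bulk}
\PP\big(|\langle L_N,f\rangle-m|\ge\delta\big)\le e^{-cN^2}.
\end{equation}
This is negligible at speed $N^{1+\alpha/p}$.

\textbf{Upper bound.} Since $p>\alpha$,
\[
|m_{p,N}-\langle L_N,f\rangle|\le\frac1N\sum_i|\lambda_i|^p\one_{|\lambda_i|>M}\le\frac1NS_M^{p/\alpha}.
\]
For $0<\delta<x$, Proposition \ref{expmom} and Markov's inequality give
\[
\PP(|m_{p,N}-m|\ge x)\le e^{-cN^2}+\exp\big(1-\theta(x-\delta)^{\alpha/p}N^{1+\alpha/p}\big).
\]
Pass to the limit in $N$, then let $\delta\to0$ and $\theta\to b$. This proves \eqref{up}, except for the lower tail when $p$ is even. In that case $m_{p,N}\ge\langle L_N,f\rangle$, and \eqref{bulk} applies.

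\textbf{Lower bound.} Let $\delta>0$, and let $x\ne m$ with $J(x)<\infty$, so that $x=m+y^p$ for some real $y\ne0$. Put
\[
G=\{\lambda\in[-M,M]^N:\ |m_{p,N}-m|<\delta/2\}.
\]
By Proposition \ref{expmom}, $\PP(\max_i|\lambda_i|>M)\le e^{1-\theta NM^\alpha}$. Together with \eqref{bulk}, this gives $\PP(G)\to1$.

Let $G'$ be the image of $G$ under the translation of $\lambda_1$ by $t=yN^{1/p}$. Once $|t|\ge4M$, this translation decreases no distance $|\lambda_1-\lambda_j|$. Uniformly on $G$, it adds $(b|y|^\alpha+o(1))N^{\alpha/p}$ to $V(\lambda_1)$, and it adds $y^p+o(1)$ to $m_{p,N}$. For large $N$, therefore,
\[
\PP(|m_{p,N}-x|<\delta)\ge\PP(G')\ge\exp\big(-(b|y|^\alpha+o(1))N^{1+\alpha/p}\big)\,\PP(G).
\]
This proves \eqref{low}.
\end{proof}

\section{The case of Wigner matrices without Gaussian tails}\label{secWG}

\subsection{Outline of proof}

We keep the notation of Section \ref{secgauss} and check the conditions of Proposition \ref{crit}, with the cones $\cD_n$ of Theorem \ref{thWG}. The letter $e$ ranges over the pairs $(i,j)$ with $i\le j$. As in \cite{BC}, we cut the entries at a power of $\log N$, but this is our only cut:
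\[
\kappa=(\log N)^{2/\alpha},\qquad Z=A+B,\qquad A_e=Z_e\one_{|X_e|\le\kappa},\qquad B_e=Z_e\one_{|X_e|>\kappa}.
\]
We show that $W(B)$ has the tail required by (U), and that $A$ is regular outside a negligible event. The implication \eqref{key} is deterministic and involves $B$ only through its Hilbert--Schmidt norm and $\tr B^p$. For this reason we never need to count the nonzero entries of $B$, or to make $A$ and $B$ independent.

\subsection{The large entries}

\begin{Lem}\label{large}
We have $\PP(B\ne0)\to0$ and, for every $r>0$,
\[
\limsup_{N\to\infty}s^{-\alpha}\log\PP(W(B)>r)\le-r.
\]
\end{Lem}

\begin{proof}
Let $0<\theta<\theta'<1$. The tail assumption gives $\EE e^{\theta'w_e|X_e|^\alpha}<\infty$. Since $\kappa^\alpha=(\log N)^2$,
\[
\EE\big[e^{\theta w_e|X_e|^\alpha}\one_{|X_e|>\kappa}\big]\le e^{-(\theta'-\theta)w_e\kappa^\alpha}\,\EE e^{\theta'w_e|X_e|^\alpha}=o(N^{-2}).
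\]
A union bound gives the first claim. Next, $s^\alpha W(B)=\sum_ew_e|X_e|^\alpha\one_{|X_e|>\kappa}$, so by independence
\[
\EE e^{\theta s^\alpha W(B)}\le\big(1+o(N^{-2})\big)^{N^2}\longrightarrow1.
\]
Apply Markov's inequality and let $\theta\to1$.
\end{proof}

\subsection{Concentration of the small entries}

We use Talagrand's convex distance inequality \cite[Theorem 4.1.1]{Tal}, in the following form. Let $Z=(Z_e)$ be a finite family of independent real or complex random variables, and let $G$ be a nonempty compact subset of the corresponding product space. Define
\[
d(z,G)=\min_\pi\Big(\sum_e\pi\{y:y_e\ne z_e\}^2\Big)^{1/2},
\]
where $\pi$ runs over the finitely supported probability measures on $G$. Then, for all $t>0$,
\begin{equation}\label{tal}
\PP(Z\in G)\,\PP\big(d(Z,G)>t\big)\le e^{-t^2/4}.
\end{equation}

In \cite{GZ,MS,Aug}, concentration for bounded entries is applied to convex Lipschitz functions, and $\tr Y^p$ has to be reduced to such functions. We work directly with the measure $\pi$. Its barycenter is very close to $A$, and its variance is small enough for the trace to be almost constant between the barycenter and the support.

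\begin{Pro}\label{small}
For every $\eps\in(0,1)$ and all large $N$,
\[
\PP(A\notin\cR_\eps)\le2\exp\Big(-\frac{s^2}{4\kappa^4}\Big).
\]
\end{Pro}

\begin{proof}
Let
\[
G=\big\{y\in\cH_N:\ \|y\|_q\le\rho,\ \ |\tr y^p-\mu_p|\le\eps/2,\ \ \max_e|y_e|\le\kappa/s\big\}.
\]
By \eqref{typ} and Lemma \ref{large}, $\PP(Z\in G)\ge\frac12$ for large $N$. Put $t=s/\kappa^2$. By \eqref{tal}, it suffices to show that for large $N$, the inequality $d(Z,G)\le t$ forces $A\in\cR_\eps$.

Suppose then that $\pi$ is a finitely supported probability measure on $G$ for which the numbers $u_e=\pi\{y:y_e\ne Z_e\}$ satisfy $\sum_eu_e^2\le t^2$. By the Cauchy--Schwarz inequality, $\sum_eu_e\le Nt$. For every $y\in G$,
\begin{equation}\label{entry}
|y_e-A_e|\le\frac{2\kappa}s\,\one_{y_e\ne Z_e}.
\end{equation}
Indeed, $y_e$ and $A_e$ both have modulus at most $\kappa/s$. If $y_e=Z_e$, then $|X_e|\le\kappa$, and so $A_e=Z_e=y_e$.

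Let $Y=\int y\,d\pi(y)$, so that $\|Y\|_q\le\rho$. Integrating \eqref{entry} and then squaring gives
\begin{equation}\label{mean}
\|Y-A\|_2^2\le\frac{8\kappa^2}{s^2}\sum_eu_e^2\le\frac8{\kappa^2}.
\end{equation}
Now square first and then integrate. Since the barycenter minimizes the mean square distance,
\begin{equation}\label{variance}
\int\|y-Y\|_2^2\,d\pi\le\int\|y-A\|_2^2\,d\pi\le\frac{8\kappa^2}{s^2}\sum_eu_e\le\frac{8N}s.
\end{equation}
We have $\rho^{p-1}=2^{p-1}s/N$, and $s/N\to0$ because $p\ge3$. Hence \eqref{lip} and \eqref{variance} give
\[
|\tr Y^p-\mu_p|\le\frac\eps2+p\rho^{p-1}\int\|y-Y\|_2\,d\pi\le\frac\eps2+p\,2^{p-1}\sqrt{8s/N}=\frac\eps2+o(1).
\]
Finally, \eqref{mean} and \eqref{lip} give
\[
\|A\|_q\le\rho+\sqrt8/\kappa=o(1),\qquad|\tr A^p-\tr Y^p|\le p\big(\rho+\sqrt8/\kappa\big)^p=o(1).
\]
All these bounds are deterministic, so $A\in\cR_\eps$ for large $N$.
\end{proof}

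\subsection{A large deviations principle for $\tr_NX_N^p$}

\begin{proof}[Proof of Theorem \ref{thWG}: the LDP]
\textbf{Condition (U).} As soon as $\kappa\ge t_0$, Definition \ref{defWG} implies that $B\in\cD_N$ almost surely. The probability in (U) is then at most
\[
\PP(A\notin\cR_\eps)+\PP(W(B)>r).
\]
Since $\alpha<2$, we have $s^\alpha=o(s^2/\kappa^4)$. Thus (U) follows from Proposition \ref{small} and Lemma \ref{large}.

\textbf{Condition (L).} Fix $H\in\cD_n$, and let $\eta>0$ be smaller than the modulus of each nonzero entry of $H$. Consider one entry $h=H_e$. If $h=0$, then $\PP(|Z_e-h|<2\eta)\to1$. Otherwise, let $U$ be the set of points of the unit circle at distance less than $\eta/|h|$ from $h/|h|$. Then $\nu_e(U)>0$, and Definition \ref{defWG} gives, for large $N$,
\begin{align*}
\PP(|Z_e-h|<2\eta)&\ge\nu_e(U)\Big[\PP\big(|X_e|\ge(|h|-\eta)s\big)-\PP\big(|X_e|\ge(|h|+\eta)s\big)\Big]\\
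&=\exp\big(-(w_e(|h|-\eta)^\alpha+o(1))s^\alpha\big).
\end{align*}
Multiplying over the finitely many independent entries of the corner, we obtain
\[
\PP\big(\|Z^{(n)}-H\|_2<2n\eta\big)\ge\exp\big(-(W(H)+o(1))s^\alpha\big).
\]
As $\eta$ is arbitrarily small, (L) holds, and Proposition \ref{crit} gives the LDP.
\end{proof}

\subsection{Computation of the constant}

\begin{proof}[Proof of Theorem \ref{thWG}: the constants for even $p$]
We have $c_-=+\infty$ because $\tr H^p\ge0$, and $c_+\ge\min(b,a/2)$ by Proposition \ref{crit}. Pick $z_1\in\supp\nu_1\subset\{-1,1\}$ and $z_2\in\supp\nu_2$. The two matrices
\[
(z_1)\qquad\text{and}\qquad2^{-1/p}\begin{pmatrix}0&z_2\\ \overline{z_2}&0\end{pmatrix}
\]
are admissible in \eqref{const}. Hence $c_+\le\min(b,2^{-\alpha/p}a)$.

Now let $\alpha\le1$ and $\tr H^p=1$, that is, $\|H\|_p=1$. Write $H$ as the sum of its diagonal entries and of its pairs of symmetric off-diagonal entries. The pair $(H_{i,j},H_{j,i})$ forms a matrix of Schatten $p$-norm $2^{1/p}|H_{i,j}|$. By the triangle inequality and the subadditivity of $x\mapsto x^\alpha$,
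\[
1=\|H\|_p^\alpha\le\sum_i|H_{i,i}|^\alpha+2^{\alpha/p}\sum_{i<j}|H_{i,j}|^\alpha\le\frac{W(H)}{\min(b,2^{-\alpha/p}a)}.
\]
Therefore $c_+=\min(b,2^{-\alpha/p}a)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGZ} G.~W. Anderson, A. Guionnet and O. Zeitouni. \emph{An Introduction to Random Matrices}. Cambridge University Press, 2010.

\bibitem{AugEig} F. Augeri. Large deviations principle for the largest eigenvalue of Wigner matrices without Gaussian tails. \emph{Electron. J. Probab.} 21 (2016), no.~32, 1--49.

\bibitem{Aug} F. Augeri. On the large deviations of traces of random matrices. arXiv:1605.03894. Numbering and comments refer to the version of May 2016.

\bibitem{AugHeavy} F. Augeri. On heavy-tail phenomena in some large deviations problems. arXiv:1706.06184, 2017.

\bibitem{AugNL} F. Augeri. Nonlinear large deviation bounds with applications to Wigner matrices and sparse Erd\H{o}s--R\'enyi graphs. arXiv:1810.01558, 2018.

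\bibitem{BS} Z. Bai and J.~W. Silverstein. \emph{Spectral Analysis of Large Dimensional Random Matrices}. Second edition, Springer, 2010.

\bibitem{BG} G. Ben Arous and A. Guionnet. Large deviations for Wigner's law and Voiculescu's non-commutative entropy. \emph{Probab. Theory Related Fields} 108 (1997), 517--542.

\bibitem{Bha} R. Bhatia. \emph{Matrix Analysis}. Springer, 1997.

\bibitem{BC} C. Bordenave and P. Caputo. A large deviation principle for Wigner matrices without Gaussian tails. \emph{Ann. Probab.} 42 (2014), 2454--2496.

\bibitem{Bor} C. Borell. The Brunn--Minkowski inequality in Gauss space. \emph{Invent. Math.} 30 (1975), 207--216.

\bibitem{GZ} A. Guionnet and O. Zeitouni. Concentration of the spectral measure for large matrices. \emph{Electron. Commun. Probab.} 5 (2000), 119--136.

\bibitem{Led} M. Ledoux. Isoperimetry and Gaussian analysis. In \emph{Lectures on Probability Theory and Statistics (Saint-Flour, 1994)}, Lecture Notes in Math. 1648, Springer, 1996, 165--294.

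\bibitem{MS} M.~W. Meckes and S.~J. Szarek. Concentration for noncommutative polynomials in random matrices. \emph{Proc. Amer. Math. Soc.} 140 (2012), 1803--1813.

\bibitem{Tal} M. Talagrand. Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 81 (1995), 73--205.

\end{thebibliography}

\end{document}
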